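\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\STop}{\mathrm{STop}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{On the topological classification of vector bundles over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which vector bundles of rank $d$ over $S^m$ are trivial as topological $\R^d$-bundles, for $m$ up to about $4d$ and away from a finite set of primes that depends on neither $d$ nor $m$. They are the bundles of finite order that have a nowhere zero section. At the same primes this computes the image of the derivative map of $\Diff_\partial(D^d)$ in degrees up to about $3d$, three times the range of Burghelea and Lashof. We also prove a cancellation theorem for vector bundles over arbitrary complexes of dimension up to about~$4d$.
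\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the pair of homomorphisms
\begin{gather}
\pi_mB\SO(d)\to\pi_mB\STop(d); \label{eq:forget}\\
D_*\colon\pi_j\Diff_\partial(D^d)\to\pi_j\Omega^d\SO(d)=\pi_{j+d}\SO(d). \label{eq:der}
\end{gather}
Here $\Top(d)$ is the group of homeomorphisms of $\R^d$, $\STop(d)$ is its orientation preserving subgroup, and $\Diff_\partial(D^d)$ is the group of diffeomorphisms of the disc that are the identity near the boundary. The first map forgets the linear structure of a vector bundle over $S^m$. The second sends a family of diffeomorphisms to its derivative. By smoothing theory, for $d\geq5$ and $m=j+d+1$ the image of~\eqref{eq:der} is the kernel of~\eqref{eq:forget}, see \cite{BL,CSS}. We call the bundles in this kernel \emph{topologically trivial}.

The problem of computing this group goes back to Burghelea and Lashof~\cite{BL}. They proved that it has no odd torsion for $j<d-3$, that is for $m<2d-2$, and conjectured that it vanishes in this range. Crowley, Schick and Steimle~\cite{CSS} found the first non-zero element. It lives at the prime $2$, has $d=11$ and $j=5$, and disproves the conjecture. We know of no published computation beyond the range of~\cite{BL}. In those degrees much has been learned about the rational homotopy type of $B\Top(d)$ \cite{Weiss,GRW,KRW,KK}, starting with Weiss' discovery that the Pontryagin class $p_k$ of a topological $\R^d$-bundle need not vanish for $k>d/2$. Very little is known there about torsion.

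There are two evident restrictions on a topologically trivial vector bundle. Its rational Euler and Pontryagin classes are zero, since they are topological invariants, and so it has finite order in $\pi_mB\SO(d)$. Also, its sphere bundle is fiber homotopically trivial and therefore has a section. We show that at almost all primes, and in about twice the range of $m$ treated in~\cite{BL}, there are no other restrictions.

\begin{thm}\label{thm:main}
There are positive integers $N$ and $c$, independent of $d$ and $m$, with the following property. Let $2\leq m\leq4d-c$, and let $\xi\in\pi_mB\SO(d)$ have finite order prime to $N$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is topologically trivial;
\item[(b)] the sphere bundle of $\xi$ is fiber homotopically trivial;
\item[(c)] $\xi$ has a nowhere zero section.
\end{itemize}
\end{thm}

The point is that $N$ does not depend on $d$, while the groups in question are very large. For example, the bundles of odd order and rank $2n+1$ over $S^{4n+3}$ form a cyclic group whose order is the odd part of $(2n+1)!$. We will see that they fall into a number of topological types that is bounded independently of~$n$. The resulting description of the image of $D_*$ is given in Corollary~\ref{cor:der}.

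For bases other than spheres we obtain a cancellation theorem. We write $\epsilon$ for the trivial line bundle.

\begin{thm}\label{thm:cancel}
Let $d$ be odd, let $B$ be a CW complex of dimension at most $4d-c$, and let $\xi_0$, $\xi_1$ be stably isomorphic oriented vector bundles of rank $d$ over $B$. Then $\xi_0\oplus\epsilon$ and $\xi_1\oplus\epsilon$ define homotopic maps
\[
B\to B\STop(d+1)[1/N].
\]
If the reduced integral homology of $B$ is finite of order prime to $N$, then $\xi_0\oplus\epsilon$ and $\xi_1\oplus\epsilon$ are isomorphic as topological $\R^{d+1}$-bundles.
\end{thm}

The proofs use no information about torsion in $\pi_*\Top(d)$. From the rational results of Weiss~\cite{Weiss} and of Kupers and Randal-Williams~\cite{KRW} we extract one vector bundle over one sphere which, as a topological bundle, reduces to a much smaller rank. The number $N$ is twice its Pontryagin number. Whitney sum then carries this single relation to all ranks. To keep track of its consequences we attach two cells to the monoid of vector bundles and compute the homology of the result, see Section~\ref{s:cells}. The technique of deriving linear ranges from cell attachments in graded monoids comes from the work of Galatius, Kupers and Randal-Williams on homological stability~\cite{GKRW}.

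Section~\ref{s:small} deals with the primes dividing $N$. At the odd ones Theorem~\ref{thm:main} holds up to an error bounded in terms of $m-2d$, and at the prime $2$ it is false. We do not compute $N$, and we prove nothing for $m>4d-c$.

\section{Linear and topological bundles}\label{s:bundles}

In this section we reduce both theorems to a statement about classifying spaces. We put $\Lambda=\Z[1/2]$ and write $L$ for Bousfield's localization of spaces with respect to $H_*(-;\Lambda)$ \cite{Bousfield}. On simply connected spaces it is the usual localization away from~$2$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:cancel}}

The argument rests on two propositions. The first provides the relation mentioned in the introduction.

\begin{prop}\label{prop:seed}
There are an integer $a\geq1$ and classes
\[
\gamma\in\pi_{8a}B\STop(2a),\qquad \lambda\in\pi_{8a}B\SO(4a+1)
\]
that have the same image in $\pi_{8a}B\STop(4a+2)$, and such that the Pontryagin number $P=\langle p_{2a}(\lambda),[S^{8a}]\rangle$ is positive.
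\end{prop}

We fix such $a$, $\gamma$, $\lambda$ and set
\[
N=2P,\qquad c=8a+2.
\]

\begin{prop}\label{prop:factor}
There is a function $f\colon\Z\to\Z_{\geq0}$, and for each $n\geq0$ there are a simply connected space $X_n$ and maps
\begin{gather*}
u\colon LB\SO(2n+1)\to X_n,\\
v\colon X_n\to LB\STop(2n+2),\qquad \sigma\colon X_n\to LB\SO,
\end{gather*}
with the following properties.
\begin{itemize}
\item[(i)] The composites $vu$ and $\sigma u$ are homotopic to the maps induced by the inclusions of groups.
\item[(ii)] If $F_n$ is the homotopy fiber of $\sigma$ and $m\leq8n-8a+10$, then $\pi_mF_n$ is annihilated by $P^{f(m-4n)}$.
\end{itemize}
\end{prop}

Proposition~\ref{prop:factor} is proved in Section~\ref{s:cells}. We apply it to spheres through the next lemma.

\begin{lemma}\label{l:sphere}
Let $d=2n+2$ or $d=2n+3$, and let $\xi\in\pi_mB\SO(d)$ be a bundle of odd order with a nowhere zero section.
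\begin{itemize}
\item[(i)] The class $\xi$ is the image of a class $\eta\in\pi_mB\SO(2n+1)$ of odd order.
\item[(ii)] If $m\leq8n-8a+10$, then $P^{f(m-4n)}\xi$ is topologically trivial.
\end{itemize}
\end{lemma}

\begin{proof}
We first find a preimage $\eta$ of $\xi$ after tensoring with $\Lambda$. For $d=2n+2$ the section provides one. For $d=2n+3$ the section provides a preimage $\xi'\in\pi_{m-1}\SO(2n+2)$. Let $\tau\colon S^{2n+1}\to\SO(2n+2)$ be the clutching map of the tangent bundle of $S^{2n+2}$. It becomes null-homotopic in $\SO(2n+3)$. Its composite with the projection $\SO(2n+2)\to S^{2n+1}$ has degree $\pm2$, and so induces an automorphism of $\pi_*S^{2n+1}\otimes\Lambda$. Hence there is $\alpha\in\pi_{m-1}S^{2n+1}\otimes\Lambda$ such that $\xi'-\tau_*\alpha$ projects to zero. This class is still a preimage of $\xi$, and it comes from $\SO(2n+1)$.

The group $\pi_mB\SO\otimes\Lambda$ is torsion free, so $\xi$ and $\eta$ map to zero in it. As $B\SO(2n+1)\to B\SO$ is injective on rational homotopy groups, $\eta$ is a torsion class. The torsion subgroup of $G\otimes\Lambda$ is the odd torsion subgroup of $G$, for any abelian group $G$. This proves~(i).

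We have just seen that $\sigma_*u_*\eta=0$. Thus $u_*\eta$ comes from $\pi_mF_n$ and is annihilated by $P^{f(m-4n)}$. The same then holds for $v_*u_*\eta$, and so for the image of $\xi$ in $\pi_mB\STop(d)\otimes\Lambda$. Since $\xi$ has odd order, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Top(d)$ deformation retracts to the stabilizer of the origin, which acts on $\R^d\setminus\{0\}$. Hence (a) implies (b). A fiber homotopically trivial sphere bundle has a section, so (b) implies (c).

Assume (c), and write $d=2n+2$ or $d=2n+3$. Then $8n\geq4d-12$, so that $m\leq4d-c\leq8n-8a+10$. By Lemma~\ref{l:sphere} the image of $\xi$ under~\eqref{eq:forget} is annihilated by a power of $P$. Its order is also prime to $P$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Write $d=2n+1$, so that $\dim B\leq8n-8a+10$. After inverting $N$ the space $F_n$ becomes $(8n-8a+10)$-connected. Therefore $\sigma$ induces an injection
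\[
\bigl[B,X_n[1/N]\bigr]\to\bigl[B,B\SO[1/N]\bigr].
\]
It follows that $u\xi_0\simeq u\xi_1$ as maps to $X_n[1/N]$. Composing with $v$ gives the first statement.

The map $B\STop(d+1)\to B\STop(d+1)[1/N]$ is a map of simply connected spaces, and the homotopy groups of its fiber are $N$-power torsion. Under the hypothesis of the second statement, the reduced cohomology of $B$ with such coefficients is zero. So there is no obstruction to lifting the homotopy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
We use three known results.
\begin{itemize}
\item For all sufficiently large $a$, the rational Pontryagin class $p_{2a}$ evaluates non-trivially on $\pi_{8a}B\Top(2a)$. This is a special case of the main result of Weiss~\cite{Weiss}, in its form for homotopy groups.\footnote{Krannich and Kupers~\cite{KK} have since shown that $p_k$ evaluates non-trivially on $\pi_{4k}B\Top(d)$ for all $k\geq1$ and $d\geq6$. With this result one can take $a=3$, and so $c=26$.}
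\item For $d\geq5$ there is Morlet's equivalence $B\Diff_\partial(D^d)\simeq\Omega^d_0\bigl(\Top(d)/\OO(d)\bigr)$, see \cite{BL} and \cite[Essay~V]{KS}.
\item For $2n\geq6$ and $k<2n-1$ one has $\pi_kB\Diff_\partial(D^{2n})\otimes\Q=0$, see \cite[Theorem~A]{KRW}.
\end{itemize}
Choose $a\geq 2$ and $\gamma$ with $p_{2a}(\gamma)\neq0$. The obstruction to lifting the image of $\gamma$ from $B\STop(4a+2)$ to $B\SO(4a+2)$ lies in
\[
\pi_{8a-1}\bigl(\Top(4a+2)/\OO(4a+2)\bigr)\cong\pi_{4a-3}B\Diff_\partial(D^{4a+2}),
\]
which is a torsion group. The obstruction to lifting further to $B\SO(4a+1)$ lies in the finite group $\pi_{8a-1}S^{4a+1}$. So a class $\lambda$ exists once $\gamma$ is replaced by a non-zero multiple. Pontryagin classes are stable, hence $p_{2a}(\lambda)=p_{2a}(\gamma)\neq0$. Changing both signs if necessary, we get $P>0$.
\end{proof}

\subsection{Corollaries for the derivative map}

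Recall that the image of $D_*$ is a finite group, equal to the kernel of~\eqref{eq:forget}.

\begin{cor}\label{cor:der}
Let $d\geq5$ and $j<3d-c$, and let $p$ be a prime not dividing $N$. The $p$-primary part of the image of
\[
D_*\colon\pi_j\Diff_\partial(D^d)\to\pi_{j+d}\SO(d)
\]
is the image of the $p$-primary torsion subgroup of $\pi_{j+d}\SO(d-1)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} with $m=j+d+1$, the first group consists of the classes of $p$-power order that come from $\SO(d-1)$. By Lemma~\ref{l:sphere}(i) such a class has a preimage of finite order. The $p$-primary component of that preimage is again a preimage.
\end{proof}

For even $d$, Theorem~\ref{thm:main} says that the topological type of a $p$-torsion bundle is recorded by its image in $\pi_{m-1}S^{d-1}$. All $p$-torsion classes of the sphere occur, as the map $\tau$ shows. For odd $d$ much less survives. In that case the Stiefel manifold $V_2(\R^d)=\SO(d)/\SO(d-2)$ is equivalent to $S^{2d-3}$ away from~$2$.

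\begin{cor}\label{cor:odd}
Let $d$ be odd, $2\leq m\leq4d-c$, and $p\nmid N$. On the $p$-primary torsion subgroup of $\pi_mB\SO(d)$, the map~\eqref{eq:forget} has the same kernel as
\[
\pi_mB\SO(d)\to\pi_{m-1}V_2(\R^d)\otimes\Lambda\cong\pi_{m-1}S^{2d-3}\otimes\Lambda.
\]
In particular, if moreover $m<2d+2p-5$, then every bundle of $p$-power order is topologically trivial.
\end{cor}

\begin{proof}
By Lemma~\ref{l:sphere}(i), a bundle of odd order has a nowhere zero section exactly when it comes from $B\SO(d-2)$. This gives the first claim. The second holds because the first $p$-torsion in the homotopy of an odd sphere is in stem $2p-3$.
\end{proof}

\section{Attaching cells to the monoid of vector bundles}\label{s:cells}

This section contains the proof of Proposition~\ref{prop:factor}. We adjoin $\gamma$ to the monoid of vector bundles and then identify a stabilization of $\gamma$ with $\lambda$. No rank may be wasted in this process. For that reason we represent oriented bundles of rank $2n+1$ by unoriented bundles of rank $2n$, which is possible away from~$2$.

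Algebras, modules and colimits are meant in the homotopy coherent sense of~\cite{Lurie}. Homology has coefficients in $\Lambda$.

\subsection{Graded monoids}\label{ss:monoids}

A \emph{graded space} is a sequence $Y=(Y_n)_{n\geq0}$, and $n$ is called the \emph{weight}. A space $S$ placed in weight $k$ is denoted by $S(k)$. The tensor product is
\[
(Y\otimes Z)_n=\coprod_{k+l=n}Y_k\times Z_l.
\]
The functor $L$ preserves finite products and disjoint unions, so it takes algebras to algebras and modules to modules. If $S$ is connected and $H_1(S)=0$, then $LS$ is simply connected~\cite{Bousfield}. The chain functor $C_*(-;\Lambda)$ is symmetric monoidal and preserves colimits. It therefore commutes with the formation of free algebras and modules and with their pushouts.

Whitney sum makes $(B\OO(2n))_n$ and $(B\Top(2n))_n$ into $E_\infty$-algebras. After localizing we get a map of $E_\infty$-algebras
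\[
A\to T,\qquad A_n=LB\OO(2n),\qquad T_n=LB\Top(2n).
\]
All the spaces $A_n$ and $T_n$ are simply connected. Let $z\in A_1$ be the basepoint. Multiplication by $z$ is the stabilization map.

The assignment $\eta\mapsto\eta\oplus\det\eta$ defines a map $B\OO(2n)\to B\SO(2n+1)$. It preserves Pontryagin classes, and both spaces have cohomology $\Lambda[p_1,\dots,p_n]$. We use it to identify
\begin{equation}\label{eq:An}
A_n\simeq LB\SO(2n+1).
\end{equation}
These identifications are compatible with stabilization. In particular $\lambda$ is now an element of $\pi_{8a}A_{2a}$.

Let $b_k\in H_{4k}(B\OO(2))$, $k\geq0$, be dual to $p_1^k$. The cohomology of $B\OO(2n)$ is the ring of symmetric elements in that of $B\OO(2)^n$. Dually,
\[
R:=H_*(A)=\Lambda[b_0,b_1,b_2,\dots],
\]
where $b_k$ has weight $1$ and degree $4k$, and $b_0$ is the class of $z$.

We need the Hurewicz image $h(\lambda)$. The only monomial of weight $2a$ and degree $8a$ that is not divisible by $b_0$ is $b_1^{2a}$. The class $p_{2a}$ takes the value $1$ on this monomial. It vanishes on the multiples of $b_0$ of weight $2a$, since they come from $B\OO(4a-2)$. Therefore
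\begin{equation}\label{eq:hur}
h(\lambda)\equiv P\,b_1^{2a}\pmod{b_0}.
\end{equation}

\subsection{A module of oriented bundles}\label{ss:W}

The target of the map $v$ classifies oriented bundles, and the monoid $T$ of unoriented bundles does not act on it. We therefore replace it by the homotopy fixed points of orientation reversal. For a topological bundle $\eta$ we write $\det\eta$ for its orientation line bundle.

\begin{lemma}\label{l:W}
There are a left $T$-module $W$ consisting of simply connected local spaces, a point $s_0\in W_0$, and maps $\ev\colon W_n\to LB\STop(2n+2)$ such that:
\begin{itemize}
\item[(i)] $\ev$ is injective on homotopy groups;
\item[(ii)] the map $T_n\to LB\STop(2n+2)$, $x\mapsto\ev(x\cdot s_0)$, is the localization of $\eta\mapsto\eta\oplus\det\eta\oplus\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=B(\Z/2)$, regarded as a topological abelian group. The orientation character is a homomorphism of monoids $w\colon\coprod_nB\Top(2n)\to K$. Let $w\colon E_n\to K$ be the fiberwise localization of $B\Top(2n)\to K$. For $n\geq1$ its fiber is $LB\STop(2n)$.

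Given spaces $Y$ and $Z$ over $K$, map $Y\times Z$ to $K$ by the sum. The homotopy fiber of this map fibers over $Y$, with fiber the homotopy fiber of $Z\to K$. So this product preserves fiberwise homology equivalences in each variable. Consequently $E$ is a graded monoid over $K$, and the maps $B\Top(2n)\to E_n$ form a map of monoids over $K$, see \cite[Proposition~2.2.1.9]{Lurie}. We represent $w\colon E\to K$ by a strict homomorphism of topological monoids that is a fibration.

Let $W_n$ be the space of sections of $E_{n+1}\to K$, and let $\ev$ be evaluation at $0\in K$. The formula
\[
(x\cdot s)(l)=x\cdot s\bigl(l-w(x)\bigr),\qquad x\in E,\quad s\in W,\quad l\in K,
\]
defines a left action of $E$ on $W$, and hence one of $(B\Top(2n))_n$. Each $W_n$ is a homotopy limit of local spaces and so is local. Applying $L$ therefore makes $W$ a $T$-module.

The fiber $LB\STop(2n+2)$ is simply connected, and $2$ is invertible on its homotopy groups. The cohomology of $K$ with local coefficients in these groups thus vanishes in positive degrees. Going up the Postnikov tower, we see that $\ev$ identifies $\pi_*W_n$ with the $\Z/2$-invariants of $\pi_*LB\STop(2n+2)$. This gives (i) and shows that $W_n$ is simply connected.

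Let $s_0$ be the section induced by the homomorphism $\Z/2\to\Top(2)$ that reflects the first coordinate. For $x\in B\Top(2n)$ one has $\ev(x\cdot s_0)=x\cdot s_0(w(x))$, because $K$ has exponent $2$. This is the map of classifying spaces induced by $g\mapsto g\times\mathrm{diag}(\deg g,1)$, which proves (ii).
\end{proof}

\subsection{The two cells}\label{ss:cells}

For a graded space $Y$ let $\Free(Y)=\coprod_{k\geq0}A\otimes Y^{\otimes k}$ be the free associative algebra on $Y$ in the category of $A$-modules. Define $J$ as the localization of the pushout of associative $A$-algebras
\[
A\longleftarrow\Free\bigl(*(a)\bigr)\longrightarrow\Free\bigl(S^{8a}(a)\bigr).
\]
The left map sends the generator to $z^a$, and the right map is the inclusion of the basepoint. Let $\iota\colon S^{8a}\to J_a$ be the tautological map, and put $y=h(\iota)$. The based map $\gamma\colon S^{8a}\to T_a$ determines a map of $A$-algebras $J\to T$ that sends $\iota$ to $\gamma$. In this way $W$ becomes a left $J$-module.

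The basepoint splits the chains of $S^{8a}$ as a direct sum of $\Lambda$ and a copy of $\Lambda$ in degree $8a$. The free algebra on a direct sum is the coproduct of the free algebras on the summands. It follows that $C_*(J)$ is the free associative $C_*(A)$-algebra on one generator, and
\[
H_*(J)=R[y],\qquad\text{with $y$ of weight $a$ and degree $8a$}.
\]
In particular every $J_n$ is simply connected. Consider the class
\[
t=\lambda-z^a\iota\in\pi_{8a}J_{2a},\qquad h(t)=h(\lambda)-b_0^ay.
\]
Define $X$ as the localization of the pushout of left $J$-modules
\begin{equation}\label{eq:X}
J\longleftarrow J\otimes S^{8a}(2a)\longrightarrow J\otimes D^{8a+1}(2a),
\end{equation}
where the left map is right multiplication by $t$. The composite $u\colon A\to J\to X$ is a map of $A$-modules.

\begin{lemma}\label{l:extend}
The map $J\to W$, $x\mapsto x\cdot s_0$, extends to a map $X\to W$.
\end{lemma}

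\begin{proof}
The second and third modules in~\eqref{eq:X} are free, and $W$ is local. So it suffices to show that $t\cdot s_0=0$ in $\pi_{8a}W_{2a}$. By Lemma~\ref{l:W}(ii) and~\eqref{eq:An}, the class $\ev_*(t\cdot s_0)$ is the difference of the images of $\lambda$ and $\gamma$ in $\pi_{8a}LB\STop(4a+2)$. It vanishes by Proposition~\ref{prop:seed}. Now apply Lemma~\ref{l:W}(i).
\end{proof}

\subsection{Computations}\label{ss:comp}

Let $A_\infty\simeq LB\SO$ and $X_\infty$ be the mapping telescopes of multiplication by $z$ on $A$ and on $X$.

\begin{lemma}\label{l:homology}
The spaces $X_n$ are simply connected, and $u\colon A_\infty\to X_\infty$ is an equivalence. The group $H_q(X_\infty,X_n)$ is zero for $q\leq4n+3$. For $4n+4\leq q\leq8n-8a+11$ it is annihilated by $P^{\lfloor q/4\rfloor-n}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:X}, the complex $C_*(X)$ is the cone of right multiplication by $h(t)$ on $C_*(J)$. Since $R[y]$ is a domain, we obtain
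\[
M:=H_*(X)=R[y]\big/\bigl(h(\lambda)-b_0^ay\bigr).
\]
Thus $H_0(X_n)=\Lambda$ and $H_1(X_n)=0$, so the local space $X_n$ is simply connected. Once $b_0$ is inverted, the relation merely eliminates $y$. Hence $R[b_0^{-1}]\to M[b_0^{-1}]$ is an isomorphism. So $A_\infty\to X_\infty$ is a homology equivalence of simply connected local spaces, and therefore an equivalence.

Multiplication by $b_0$ is injective on $M$. Indeed, suppose that $b_0g=h(t)g'$ in $R[y]$. By~\eqref{eq:hur} we get $Pb_1^{2a}g'\equiv0$ modulo $b_0$. So $b_0$ divides $g'$, and $g$ is a multiple of $h(t)$. It follows that $H_*(X_k,X_{k-1})$ is the part of weight $k$ of
\[
M/b_0M=\Lambda[b_1,b_2,\dots][y]\big/\bigl(Pb_1^{2a}\bigr).
\]

The degree of $b_1$ is $4$ times its weight. The degree of each of $y,b_2,b_3,\dots$ is at least $8$ times its weight. So a monomial of weight $k$ in which $b_1$ has exponent $e$ has degree at least $8k-4e$, and in particular at least $4k$. If its degree is less than $8k-8a+4$, then $e\geq2a$, and the monomial is annihilated by~$P$. We conclude that
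\begin{align*}
H_q(X_k,X_{k-1})&=0&&\text{for }q<4k,\\
P\cdot H_q(X_k,X_{k-1})&=0&&\text{for }q<8k-8a+4.
\end{align*}
The group $H_q(X_\infty,X_n)$ has a filtration whose quotients are the groups $H_q(X_k,X_{k-1})$ with $n<k\leq q/4$. If $q\leq8n-8a+11$, the second line applies to all of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
The map $u$ has been defined above. Let $v$ be the composite $X_n\to W_n\xrightarrow{\ev}LB\STop(2n+2)$ given by Lemma~\ref{l:extend}, and let $\sigma$ be the composite $X_n\to X_\infty\simeq A_\infty$. The claim in (i) about $vu$ is Lemma~\ref{l:W}(ii). The claim about $\sigma u$ holds because $u$ commutes with multiplication by~$z$.

For (ii), call a group depending on $n$ and $q$ \emph{small} if it is annihilated by a power of $P$ whose exponent depends only on $q-4n$. The spaces $X_n$ and $X_\infty$ are simply connected and local, so their reduced integral homology is their reduced $\Lambda$-homology. By Lemma~\ref{l:homology} and the relative Hurewicz theorem, $F_n$ is $(4n+2)$-connected. Consider the relative Serre spectral sequence
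\[
E^2_{r,q}=H_r\bigl(X_\infty;\tilde H_q(F_n)\bigr)\Longrightarrow H_{r+q+1}(X_\infty,X_n).
\]
The group $\tilde H_q(F_n)=E^2_{0,q}$ is an iterated extension of a subgroup of $H_{q+1}(X_\infty,X_n)$ and of subquotients of the groups $E^2_{r,q-r+1}$ with $2\leq r\leq q-4n$. An integer that annihilates $\tilde H_{q-r+1}(F_n)$ also annihilates $E^2_{r,q-r+1}$. By Lemma~\ref{l:homology} and induction on $q-4n$, the group $\tilde H_q(F_n)$ is therefore small for $q\leq8n-8a+10$.

In this range $q\leq8n+4$, so by the Freudenthal theorem $\pi_qF_n$ is a stable homotopy group. The Atiyah--Hirzebruch spectral sequence filters it by subquotients of the groups $\tilde H_r(F_n;\pi^s_{q-r})$ with $4n+3\leq r\leq q$. These are small by the universal coefficient theorem, and their number depends only on $q-4n$. Hence $\pi_qF_n$ is small.
\end{proof}

\section{The primes dividing $N$}\label{s:small}

\subsection{Odd primes}

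Lemma~\ref{l:sphere}(ii) holds at every odd prime. It shows that a bundle of odd order with a nowhere zero section, over $S^m$ with $m\leq4d-c$, becomes topologically trivial after multiplication by an integer that depends only on $m-2d$. We spell this out in the first degree in which $\pi_*B\SO(2n+1)$ has odd torsion.

\begin{prop}\label{prop:bounded}
For $n\geq1$, the odd torsion subgroup of $\pi_{4n+3}B\SO(2n+1)$ is cyclic, and its order is the odd part of $(2n+1)!$. The order of its image in $\pi_{4n+3}B\STop(2n+1)$ is bounded independently of~$n$.
\end{prop}

\begin{proof}
The first statement is classical, and we recall the argument. By the relative Hurewicz theorem, $p_{n+1}$ identifies $\pi_{4n+4}\bigl(B\SO,B\SO(2n+1)\bigr)\otimes\Lambda$ with $\Lambda$. On a generator of $\pi_{4n+4}B\SO$ the value of $p_{n+1}$ is, up to sign, $(2n+1)!$ or $2(2n+1)!$ \cite{Kervaire}. As $\pi_{4n+3}B\SO=0$, the exact sequence of the pair gives the result.

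Let $\xi$ generate this cyclic group. One has
\[
\pi_{4n+2}V_2(\R^{2n+1})\otimes\Lambda\cong\pi_{4n+2}S^{4n-1}\otimes\Lambda\cong\Z/3,
\]
so $3\xi$ has a nowhere zero section. For $n>2a$ we may apply Lemma~\ref{l:sphere}(ii) with $n-1$ in place of $n$. It shows that $3P^{f(7)}\xi$ is topologically trivial. Only finitely many $n$ remain.
\end{proof}

The map $\tau$ shows that $\pi_*\SO(2n+1)\to\pi_*\SO(2n+2)$ is injective away from $2$. So for even $d$ the image of $D_*$ in degree $j=d-2$ contains a cyclic group whose order is the odd part of $(d-1)!$, up to a bounded factor. Thus the odd-primary vanishing for $j<d-3$ proved in~\cite{BL} is followed almost at once by factorial growth.

\subsection{The prime two}

The number $N$ in Theorem~\ref{thm:main} has to be even. For $d\geq3$ the non-trivial bundle of rank $d$ over $S^2$ has order $2$ and a nowhere zero section, but its sphere bundle has $w_2\neq0$. Our construction inverts $2$ from the start, and it gives no information about the $2$-primary part of the kernel of~\eqref{eq:forget}, where the example of~\cite{CSS} lies. We do not know the smallest possible set of odd prime divisors of~$N$.

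\begin{thebibliography}{99}

\bibitem{Bousfield}
A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975), 133--150.

\bibitem{BL}
D.~Burghelea and R.~Lashof, \emph{The homotopy type of the space of diffeomorphisms. I, II}, Trans. Amer. Math. Soc. \textbf{196} (1974), 1--36 and 37--50.

\bibitem{CSS}
D.~Crowley, T.~Schick and W.~Steimle, \emph{The derivative map for diffeomorphism of discs: an example}, Geom. Topol. \textbf{27} (2023), 3699--3713.

\bibitem{GKRW}
S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{130} (2019), 1--61.

\bibitem{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Algebraic independence of topological Pontryagin classes}, J. Reine Angew. Math. \textbf{802} (2023), 287--305.

\bibitem{Kervaire}
M.~Kervaire, \emph{A note on obstructions and characteristic classes}, Amer. J. Math. \textbf{81} (1959), 773--784.

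\bibitem{KS}
R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem{KK}
M.~Krannich and A.~Kupers, \emph{Pontryagin--Weiss classes and a rational decomposition of spheres}, preprint, 2025.

\bibitem{KRW}
A.~Kupers and O.~Randal-Williams, \emph{On diffeomorphisms of even-dimensional discs}, J. Amer. Math. Soc. \textbf{38} (2025), 63--178.

\bibitem{Lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Weiss}
M.~Weiss, \emph{Rational Pontryagin classes of Euclidean fiber bundles}, Geom. Topol. \textbf{25} (2021), 3351--3424.

\end{thebibliography}

\end{document}
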